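\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Compatible third-order Hamiltonian operators beyond the Darboux case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bi-Hamiltonian structures of KdV type are built from sums of homogeneous Hamiltonian operators of orders three and one. Bolsinov, Konyaev and Matveev described compatible pairs of such sums by Frobenius algebras, assuming that the third-order parts can be made constant, and asked for an algebraic description beyond that setting. We give one, for any number $n$ of components, when the affinor relating the leading coefficients has simple spectrum, and also when one leading coefficient is definite. Without such a condition the pairs depend on arbitrary functions. The main step is a splitting theorem, based on the Killing property of the leading coefficients. For simple spectrum it identifies the third-order parts with configurations of $n$ lines in ${\bf P}^n$. The first-order parts are then governed by $n$ commuting elements of an orthogonal Lie algebra subject to one quadratic relation. For $n\geq5$ we solve these equations on an explicit dense open set of configurations. For every $n\geq 3$ we obtain a $2n$-dimensional space of compatible operators which is not of Darboux type, even up to projective reciprocal transformations.
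\end{abstract}

\tableofcontents

\section{Introduction}

Homogeneous Hamiltonian operators of higher order were introduced by Dubrovin and Novikov in 1984 \cite{DN}. In orders three and one they read
\begin{align*}
B^{ij}&=g^{ij}D^3+b^{ij}_ku^k_xD^2+(c^{ij}_ku^k_{xx}+c^{ij}_{kl}u^k_xu^l_x)D\\
&\qquad+d^{ij}_ku^k_{xxx}+d^{ij}_{kl}u^k_{xx}u^l_x+d^{ij}_{klm}u^k_xu^l_xu^m_x,\\
A^{ij}&=a^{ij}D+a^{ij}_ku^k_x.
\end{align*}
Here $D=d/dx$, and the coefficients are smooth real functions of ${\bf u}=(u^1,\dots,u^n)$. All considerations are local. The operator $B$ is called non-degenerate if $\det g\neq0$. The Hamiltonian structures of the KdV, Camassa--Holm and Harry Dym equations, and of many of their multi-component relatives, are sums $P=B+A$. Two such sums are compatible if $\tilde P-\lambda P$ is Hamiltonian for all $\lambda$. By homogeneity, their third-order parts are then Hamiltonian and compatible as well.

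A single operator $B$ is well understood. Let $V={\mathbb R}^{n+1}$ have coordinates $u^0,\dots,u^n$. Represent the point ${\bf u}$ by $U=(1,u^1,\dots,u^n)$, and identify its tangent space with $V_0=\{u^0=0\}$. Constant two-forms $\sigma^1,\dots,\sigma^n\in\Lambda^2V^*$ define one-forms $\psi^\gamma=\sigma^\gamma(U,\cdot)|_{V_0}$. We always assume that these form a coframe, and denote by $X_\gamma$ the dual frame, written as columns. For a constant symmetric matrix $\eta$ put
\begin{equation}\label{B}
B[\eta]=\eta^{\beta\gamma}\,D\circ X_\beta\, D\circ X_\gamma^t\, D .
\end{equation}
Our starting point is the following result of Doyle, Potemin and Balandin, in the projective formulation of Ferapontov, Pavlov and Vitolo.

\begin{theorem}[\cite{Doyle,Potemin,BP,FPV2}]\label{known}
A non-degenerate operator $B$ is Hamiltonian if and only if, in suitable coordinates, it has the form \eqref{B}, where $\phi=\eta^{-1}$ satisfies
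\begin{equation}\label{bianchi}
\phi_{\beta\gamma}\,\sigma^\beta\wedge\sigma^\gamma=0 .
\end{equation}
These (flat) coordinates are unique up to affine transformations.
\end{theorem}

The $\psi^\gamma$ are Killing covectors of the flat connection, $\partial_i\psi^\gamma_j+\partial_j\psi^\gamma_i=0$. Hence $h=g^{-1}=\phi_{\beta\gamma}\psi^\beta\psi^\gamma$ is a Killing tensor. The operator is of \emph{Darboux type} if it has constant coefficients in some coordinates. This happens exactly when all $\sigma^\gamma$ vanish on $V_0$, which is a very special situation.

Much less is known about pairs. Konyaev \cite{Kon} studied sums $B+A$ with $B$ of Darboux type. Bolsinov, Konyaev and Matveev \cite{BKM} considered compatible sums in which both $B$ and $\tilde B$ are of Darboux type and the affinor $L=\tilde gg^{-1}$ has simple spectrum. They showed that such pairs are given by pencils of Frobenius algebras, and classified the pencils under further genericity conditions. Extending this algebraic description beyond the non-degenerate Darboux setting is Problem 53 of their recent list \cite{Problems}. Outside that setting, Lorenzoni, Savoldi and Vitolo \cite{LSV} treated two-component structures with one third-order operator. Lorenzoni, Opanasenko and Vitolo \cite{LOV} obtained algebraic conditions for one, possibly nonlocal, first-order operator to be compatible with one third-order operator. In both works the third-order parts of the pencil are proportional.

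Our strategy is taken from the paper \cite{FLS} of Ferapontov, Lorenzoni and Savoldi on first-order operators in two space dimensions. Starting from Mokhov's conditions on an obstruction tensor \cite{Mokhov}, they isolated a Killing equation. They used it to split the operator according to the spectrum of an affinor, to prove that the eigenvalues of a diagonalisable affinor are constant, and to reduce the classification to linear algebra. We apply this scheme to the Killing tensors $(\tilde g-\lambda g)^{-1}$.

Some condition on $L$ is unavoidable. For arbitrary functions $f(u^2)\neq0$ and $k(u^2)$ the operator
\begin{equation}\label{wild}
\begin{pmatrix} kD^3+D^3\circ k& D^3\circ f\\ fD^3&0\end{pmatrix}
\end{equation}
is Hamiltonian: it is obtained from the one with $f=1$, $k=0$ by a change of variables $u^1\to u^1+F(u^2)$, $u^2\to G(u^2)$. Since \eqref{wild} is linear in $(f,k)$, all these operators are compatible. Taking the constant one as $B$ and any other as $\tilde B$, we get pairs that depend on two arbitrary functions. Here $h$ is Lorentzian and $L$ has the double eigenvalue $f$.

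\section{Summary of the main results}

Let $B$ be non-degenerate; $\tilde B$ may be degenerate. We call the pair \emph{tame} if, at every point, each multiple eigenvalue of $L=\tilde gg^{-1}$ is real and $h$ is definite on its root space. In particular, $L$ is then diagonalisable. Pairs with simple spectrum are tame, and so are all pairs with definite $g$. We write
$$
B_\gamma=D\circ X_\gamma\,D\circ X_\gamma^t\,D\qquad\mbox{(no summation)}.
$$
If $L$ has complex eigenvalues, the objects attached to them are complex and occur in conjugate pairs.

\begin{theorem}[Splitting]\label{split}
Let $B,\tilde B$ be a tame pair of compatible third-order Hamiltonian operators. Then the eigenvalues $\lambda_1,\dots,\lambda_n$ of $L$ are constant. In the flat coordinates of $B$, and for a suitable choice of the forms $\sigma^\gamma$,
\begin{equation}\label{pair}
B=\sum_\gamma c_\gamma B_\gamma,\qquad \tilde B=\sum_\gamma\lambda_\gamma c_\gamma B_\gamma .
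\end{equation}
Here the $c_\gamma$ are non-zero constants, and for every eigenvalue $\mu$
\begin{equation}\label{blocks}
\sum_{\gamma:\ \lambda_\gamma=\mu}\frac{\sigma^\gamma\wedge\sigma^\gamma}{c_\gamma}=0 .
\end{equation}
Conversely, \eqref{pair} and \eqref{blocks} always define a compatible pair.
\end{theorem}

For a simple eigenvalue, \eqref{blocks} says that $\sigma^\gamma=\ell^\gamma\wedge m^\gamma$ is decomposable. It thus defines a plane $\Pi_\gamma=\la \ell^\gamma,m^\gamma\ra\subset V^*$, that is, a line in ${\bf P}(V^*)$.

\begin{corollary}
Compatible pairs $B,\tilde B$ with simple spectrum are given by configurations of $n$ lines in ${\bf P}^n$ for which the $\psi^\gamma$ are independent, together with the constants $c_\gamma,\lambda_\gamma$. The operator $B$ is of Darboux type if and only if all lines pass through the point $u^0$.
\end{corollary}

Projective reciprocal transformations act linearly on $V$ \cite{FPV1,FPV2}. Hence they can bring $B$ to Darboux type only if the lines are concurrent. The setting of \cite{BKM} therefore corresponds to a single, highly degenerate, configuration.

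We now add the first-order terms. Given linear maps $\rho^\gamma:V\to V_0$, introduce the affine vector fields $Z^\gamma=\rho^\gamma U$ and the operator
\begin{equation}\label{A}
A[\rho]=D\circ X_\gamma (Z^\gamma)^t+Z^\gamma X_\gamma^t\,D .
\end{equation}
Let $v=(v^0,\dots,v^n)$ and $\theta=(\theta_1,\dots,\theta_n)$ be anticommuting variables. Quadratic expressions in them form a Lie algebra under the bracket
$$
\{F,G\}=\sum_{k=1}^n\left(\frac{\partial F}{\partial v^k}\frac{\partial G}{\partial\theta_k}+\frac{\partial F}{\partial\theta_k}\frac{\partial G}{\partial v^k}\right),
$$
where all derivatives are left derivatives. This is a subalgebra of $\mathfrak{so}(V\oplus V^*)$. Given also bivectors $\Xi^\gamma\in\Lambda^2V_0$, put
\begin{equation}\label{Omega}
\Omega^\gamma=\tfrac12\sigma^\gamma(v,v)+\theta(\rho^\gamma v)+\tfrac12\Xi^\gamma(\theta,\theta).
\end{equation}

\begin{theorem}[Algebraic description]\label{alg}
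Let $\eta(\lambda)=\tilde\eta-\lambda\eta$ with $\det\eta\ne0$, and let $\phi(\lambda)=\eta(\lambda)^{-1}$. Let $A,\tilde A$ be homogeneous first-order operators, possibly degenerate. The operators $B[\eta]+A$ and $B[\tilde\eta]+\tilde A$ are Hamiltonian and compatible if and only if the following hold.
\begin{enumerate}
\item $\tilde A-\lambda A=A[\rho(\lambda)]$, where the $\rho^\gamma(\lambda)$ have degree $\leq1$ in $\lambda$.
\item There exist $\Xi^\gamma(\lambda)$ and a totally skew tensor $f^{\alpha\beta\gamma}(\lambda)$, polynomial of degree $\leq 2$, such that
\begin{equation}\label{main}
\phi_{\beta\gamma}\,\Omega^\beta\Omega^\gamma=0,\qquad
\{\Omega^\alpha,\Omega^\beta\}=f^{\alpha\beta\gamma}\phi_{\gamma\delta}\,\Omega^\delta
\end{equation}
identically in $\lambda$.
\end{enumerate}
If $\eta(\lambda)={\rm diag}\,(c_\gamma(\lambda_\gamma-\lambda))$ with distinct $\lambda_\gamma$, then $f=0$, and \eqref{main} becomes
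\begin{equation}\label{simple}
\sum_\gamma\frac{\Omega^\gamma\Omega^\gamma}{c_\gamma(\lambda_\gamma-\lambda)}=0,\qquad \{\Omega^\alpha,\Omega^\beta\}=0 .
\end{equation}
\end{theorem}

Theorems \ref{split} and \ref{alg} together describe, by finitely many polynomial equations on finitely many constants, all compatible pairs $B+A$, $\tilde B+\tilde A$ with tame third-order parts. This answers Problem 53 of \cite{Problems} for pencils with a non-degenerate third-order part, under a genericity condition weaker than that of \cite{BKM}. By \eqref{wild}, no description of this kind exists for all such pencils.

For most configurations of lines, equations \eqref{simple} can be solved. We call a configuration \emph{free} if a relation $\sum_\gamma\sigma^\gamma\wedge\xi_\gamma=0$ with $\xi_\gamma\in V^*$ forces $\xi_\gamma\in\Pi_\gamma$ for all $\gamma$. Let $\Pi=\Pi_1\oplus\dots\oplus\Pi_n$ be the external direct sum, and let $\pi:\Pi\to V_0^*$ be the sum of the restriction maps. Denote by $\mathcal S$ the space of quadratic forms $s=s_1\oplus\dots\oplus s_n$ on $\Pi$ that vanish on $\ker\pi$. Finally, put $\hat\psi^\gamma=\sigma^\gamma(U,\cdot)\in\Pi_\gamma$.

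\begin{theorem}[Classification]\label{class}
For any configuration of lines there is a linear map $s\mapsto A_s$ from $\mathcal S$ to first-order operators, $A_s$ having the leading coefficient $\sum_\gamma s_\gamma(\hat\psi^\gamma,\hat\psi^\gamma)X_\gamma\otimes X_\gamma$, with the following properties.
\begin{enumerate}
\item All operators $\sum c_\gamma B_\gamma+A_s$ are Hamiltonian, hence mutually compatible.
\item If the configuration is free, then every compatible pair with third-order parts \eqref{pair} and distinct $\lambda_\gamma$ consists of operators of this form.
\item For $n\geq5$, free configurations form a dense Zariski open set. On a smaller dense open set $\mathcal S=0$, so that no first-order terms can be added.
\end{enumerate}
\end{theorem}

In Section \ref{examples} we exhibit, for each $n\geq3$, a non-concurrent configuration with $\dim\mathcal S=n$. It is free for $n\geq5$.

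\section{Obstruction tensors and the Killing property: proof of Theorem \ref{split}}

We first write \eqref{B} in invariant form. Let $\nabla$ be the flat connection of $B$, and define the tensor
$$
K(Y,Z)=\sigma^\gamma(Y,Z)X_\gamma .
$$
Then $\nabla'=\nabla+K$ is the connection in which the coframe $\psi^\gamma$ is parallel. The skew-symmetry of $K$ is the Killing property of this coframe. We have
\begin{equation}\label{inv}
B=\nabla_x\circ g\circ\nabla'_x\circ\nabla_x,\qquad \nabla'g=0 .
\end{equation}
Contracting \eqref{bianchi} with $U$ gives
\begin{equation}\label{cyc}
h(K(Y,Z),W)+h(K(Z,W),Y)+h(K(W,Y),Z)=0 .
\end{equation}

Whenever $\lambda$ is not an eigenvalue of $L$, Theorem \ref{known} applies to $\tilde B-\lambda B$. We mark the corresponding objects by the subscript $\lambda$. Thus
$$
g_\lambda=(L-\lambda)g,\qquad h_\lambda=\la R\,\cdot,\cdot\ra,\qquad R=(L-\lambda)^{-1},
$$
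where $\la\cdot,\cdot\ra=h$. We work in the flat coordinates of $B$, and denote by $\Gamma_\lambda$ the Christoffel symbols of $\nabla_\lambda$.

\begin{proof}[Proof of Theorem \ref{split}]\ 

\noindent{\bf (a)}. \emph{There are tensors $T$ (symmetric) and $S$ (skew), independent of $\lambda$, such that}
\begin{equation}\label{TS}
\Gamma_\lambda(Y,Z)=T(Y,RZ),\qquad K_\lambda(Y,Z)=K(Y,Z)+S(Y,RZ).
\end{equation}
\emph{Both vanish on any pair of eigenvectors of $L$ with different eigenvalues.}

Introduce the matrices $G=\Gamma_\lambda(u_x,\cdot)$ and $C=K_\lambda(u_x,\cdot)$. By \eqref{inv},
\begin{gather*}
\tilde B-\lambda B=(D+G)\,g_\lambda\,(D-G^t-C^t)(D-G^t),\\
(g_\lambda)_x=-(G+C)g_\lambda-g_\lambda(G+C)^t .
\end{gather*}
On expanding, $u_{xxx}$ enters only through the term $-g_\lambda\Gamma_\lambda(u_{xxx},\cdot)^t$, and the coefficient of $D$ equals
\begin{equation}\label{coefD}
-\left(g_\lambda(3G+C)^t\right)_x-\left(3Gg_\lambda G^t+Gg_\lambda C^t+Cg_\lambda G^t\right).
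\end{equation}
All coefficients of $\tilde B-\lambda B$ have degree $\le1$ in $\lambda$. The terms with $u_{xxx}$ and $u_{xx}D$ show that the same is true of $Gg_\lambda$ and $Cg_\lambda$. The coefficients of $-\lambda$ in these two matrices are the corresponding matrices of $B$, namely $0$ and $K(u_x,\cdot)g$. This gives \eqref{TS}.

Now $\Gamma_\lambda$ is symmetric and $K_\lambda$ is skew. Expanding $R=-\lambda^{-1}-\lambda^{-2}L-\dots$, we find that $T$ is symmetric, $S$ is skew, and
$$
T(LY,Z)=T(Y,LZ),\qquad S(LY,Z)=S(Y,LZ).
$$
This proves the last claim.

\medskip
\noindent{\bf (b)}. \emph{$T=0$, so that the flat coordinates are common to the whole pencil.}

By (a), the second bracket in \eqref{coefD} has degree $\leq1$ in $\lambda$. Substitute \eqref{TS} into it, replace $u_x$ by an arbitrary vector $Y$, and write $T_Y=T(Y,\cdot)$, $S_Y=S(Y,\cdot)$. Up to terms independent of $\lambda$, the result is
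$$
3\,T_YRg\,T_Y^t+T_YRg\,S_Y^t+S_YRg\,T_Y^t .
$$
This tends to zero as $\lambda\to\infty$, and therefore vanishes identically.

Let $E$ be an eigenspace of $L$, with a basis $e_j$ that is orthonormal up to a common sign. The residue at the corresponding eigenvalue gives
$$
\sum_j\big(3\,T_Ye_j\otimes T_Ye_j+T_Ye_j\otimes S_Ye_j+S_Ye_j\otimes T_Ye_j\big)=0 .
$$
Put $Y=e_i$ and sum over $i$. Since $T$ is symmetric and $S$ is skew, the mixed terms cancel, leaving
$$
\sum_{i,j}T(e_i,e_j)\otimes T(e_i,e_j)=0 .
$$
Either this sum has one term, or all its vectors are real. In both cases $T$ vanishes on $E\times E$. By (a), $T=0$.

\medskip

Being skew, $S$ vanishes on every one-dimensional eigenspace. So for simple spectrum $S=0$ as well. In steps (c) and (d), $E$ is the eigenspace of a multiple eigenvalue $\mu$. We work on the dense open set where the multiplicities are locally constant. Changing the sign of both operators if necessary, we assume that $h$ is positive on $E$.

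\medskip
\noindent{\bf (c)}. \emph{The eigenvalue $\mu$ is constant, and $S(E,E)\perp E$.}

The bivector $g_\lambda$ is parallel for $\nabla'_\lambda=\nabla'+S(\cdot,R\,\cdot)$. This means that $\nabla'_YL=-S_Y-S_Y^*$, where the star denotes the $h$-adjoint. Hence, for $Z,W\in E$ and any $Y$,
\begin{equation}\label{mu}
Y(\mu)\la Z,W\ra=-\la S(Y,Z),W\ra-\la S(Y,W),Z\ra .
\end{equation}
For $Y\perp E$ the right-hand side vanishes by (a). For $Y=Z=W$ it vanishes by skew-symmetry; this is the counterpart of the Killing argument of \cite{FLS}. Thus $\mu$ is constant.

By \eqref{mu}, the form $\la S(Y,Z),W\ra$ is now totally skew on $E$. Its cyclic sum is the coefficient of $(\mu-\lambda)^{-2}$ in the identity \eqref{cyc} for $h_\lambda,K_\lambda$. Hence this form is zero.

\medskip
\noindent{\bf (d)}. \emph{$S=0$.}

The $\psi^\gamma$ are affine in the flat coordinates. Therefore, for constant vectors $Y,Z,W$,
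\begin{equation}\label{shift}
h_\lambda|_{{\bf u}+\varepsilon Y}(Z,W)=h_\lambda|_{\bf u}\big(Z+\varepsilon K_\lambda(Y,Z),\,W+\varepsilon K_\lambda(Y,W)\big).
\end{equation}
Since $\mu$ is constant, the coefficient of $(\mu-\lambda)^{-1}$ in $h_\lambda$ is a Killing tensor $h^E$. Its rank is $\dim E$ at every point.

Fix the point ${\bf u}$ and a real vector $Z\perp E$. For $Y,W\in E$ put
$$
k(Y,W)=\la K(Y,Z),W\ra,\qquad \kappa(Y,W)=\la (L-\mu)^{-1}Z,S(Y,W)\ra ,
$$
the inverse being taken on $E^\perp$. By (a) we have $K_\lambda(Y,Z)=K(Y,Z)$ and $K_\lambda(Y,W)=K(Y,W)+S(Y,W)/(\mu-\lambda)$. So \eqref{shift} and (c) give, at the point ${\bf u}+\varepsilon Y$ and for $W,W'\in E$,
\begin{align*}
h^E(W,W')&=\la W,W'\ra+O(\varepsilon),\\
h^E(Z,W)&=\varepsilon\big(k(Y,W)+\kappa(Y,W)\big)+O(\varepsilon^2),\\
h^E(Z,Z)&=\varepsilon^2\textstyle\sum_jk(Y,e_j)^2 .
\end{align*}
The Gram determinant of $h^E$ on the vectors $e_j$ and $Z$ vanishes, by the rank condition. At order $\varepsilon^2$ this reads
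$$
\sum_jk(Y,e_j)^2=\sum_j\big(k(Y,e_j)+\kappa(Y,e_j)\big)^2 .
$$
Summing over $Y=e_i$, we obtain $\sum_{i,j}(2k_{ij}\kappa_{ij}+\kappa_{ij}^2)=0$.

On the other hand, the coefficient of $(\mu-\lambda)^{-1}$ in \eqref{cyc}, evaluated on $e_i,e_j,Z$, gives $k_{ij}-k_{ji}=\kappa_{ij}$. As $\kappa$ is skew, the previous sum equals $2\sum\kappa_{ij}^2$. Thus $\kappa=0$ for every $Z\perp E$. Together with (c), this shows that $S(E,E)=0$. By (a) and continuity, $S=0$ everywhere.

\medskip
\noindent{\bf (e)}. \emph{Conclusion.}

We have shown that $\nabla_\lambda=\nabla$ and $\nabla'_\lambda=\nabla'$. Hence $g_\lambda$ has constant components $\eta(\lambda)$ in the frame $X_\gamma$, and $\tilde B-\lambda B=B[\eta(\lambda)]$ by \eqref{inv}. In particular, $L$ is constant in this frame. A constant change of frame makes $\eta(\lambda)={\rm diag}\,(c_\gamma(\lambda_\gamma-\lambda))$, which is \eqref{pair}. Condition \eqref{bianchi} for the pencil now reads
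$$
\sum_\gamma\frac{\sigma^\gamma\wedge\sigma^\gamma}{c_\gamma(\lambda_\gamma-\lambda)}=0,
$$
and this is equivalent to \eqref{blocks}. The converse follows from Theorem \ref{known}.
\end{proof}

\section{The first-order terms: proof of Theorem \ref{alg}}

We begin with a single operator. The next statement is a version, for local operators, of the algebraic conditions of \cite{LOV}. We prove it directly, in a form that displays the dependence on $\eta$. The proof is also valid for complex coefficients.

\begin{proposition}\label{single}
Let $\det\eta\neq0$ and $\phi=\eta^{-1}$, and let $A$ be a homogeneous first-order operator. Then $P=B[\eta]+A$ is Hamiltonian if and only if $A=A[\rho]$ and equations \eqref{main} hold for some constant $\Xi^\gamma$ and totally skew $f^{\alpha\beta\gamma}$.
\end{proposition}

\begin{proof}
We may assume that $A$ is skew-adjoint. Let $\theta_i(x)$ be odd fields, and put $\hat P=\frac12\int\theta_iP^{ij}\theta_j\,dx$. We use the standard criterion \cite{Olver,Getzler}: $P$ is Hamiltonian if and only if
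$$
\mathcal J=\frac{\delta\hat P}{\delta\theta_k}\,\frac{\delta\hat P}{\delta u^k}
$$
is a total derivative.

\medskip
\noindent{\bf (a)}. \emph{Adapted jet coordinates.}

Put $\omega_\gamma=X_\gamma^i\theta_{i,x}$. Then
$$
\hat P=\int\Big(-\tfrac12\eta^{\beta\gamma}\omega_\beta\,\omega_{\gamma,x}+\theta(Z^\gamma)\,\omega_\gamma+\tfrac12p^{ij}_ku^k_x\,\theta_i\theta_j\Big)dx
$$
for some vector fields $Z^\gamma({\bf u})$ and one-forms $p^{ij}=-p^{ji}$. Define an odd vector $v\in V_0$ by the second of the relations
\begin{equation}\label{jets}
\theta_{k,x}=\omega_\gamma\,\sigma^\gamma(U,\partial_k),\qquad
\eta^{\beta\gamma}\omega_{\gamma,x}=\sigma^\beta(U,v)-\theta(Z^\beta).
\end{equation}
The variables ${\bf u},{\bf u}_x,\dots$ and $\theta,\omega,v,v_x,\dots$ are coordinates on the jet space.

Varying the first relation in \eqref{jets} at fixed $\theta$ gives $\delta\omega_\gamma\,\sigma^\gamma(U,v)=-\omega_\gamma\sigma^\gamma(\delta {\bf u},v)$. Consequently,
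\begin{align*}
\frac{\delta\hat P}{\delta\theta_k}&=v^k_x+Z^{\gamma k}\omega_\gamma+p^{kj}_lu^l_x\theta_j,\\
\frac{\delta\hat P}{\delta u^k}&=\omega_\gamma\big(\sigma^\gamma(\partial_k,v)-\theta(\partial_kZ^\gamma)\big)
+\tfrac12(\partial_kp^{ij}_l-\partial_lp^{ij}_k)u^l_x\theta_i\theta_j-p^{ij}_k\theta_{i,x}\theta_j .
\end{align*}

\medskip
\noindent{\bf (b)}. \emph{If $P$ is Hamiltonian, then $A=A[\rho]$ and $\mathcal J=-DH$, where}
\begin{equation}\label{H}
H=\omega_\gamma\Omega^\gamma-\tfrac16f^{\alpha\beta\gamma}\omega_\alpha\omega_\beta\omega_\gamma
\end{equation}
\emph{is evaluated at $v^0=0$, for some constant $\Xi^\gamma$ and $f$.}

Let $\mathcal J=-DF$, with $F$ cubic in the odd variables. The density $\mathcal J$ contains no second or higher derivatives of ${\bf u}$ and $v$. Hence $F$ depends only on ${\bf u},\theta,\omega,v$, and $DF$ is affine in ${\bf u}_x,v_x$. The terms $v_x^ku_x^l$ of $\mathcal J$ then give $dp^{ij}=0$. So $p^{ij}$ is locally exact, and an integration by parts absorbs the last term of $\hat P$ into $Z^\gamma$.

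We may therefore start again with $p=0$, that is, with $A$ of the form \eqref{A}. The terms with ${\bf u}_x$ and $v_x$ now give
$$
\frac{\partial F}{\partial u^k}=0,\qquad \frac{\partial F}{\partial v^k}=-\omega_\gamma\big(\sigma^\gamma(\partial_k,v)-\theta(\partial_kZ^\gamma)\big).
$$
Hence $\partial_kZ^\gamma$ is constant, so that $Z^\gamma=\rho^\gamma U$. Moreover, $F$ differs from $\omega_\gamma\big(\frac12\sigma^\gamma(v,v)+\theta(\rho^\gamma v)\big)$ by a cubic form in $\theta,\omega$ with constant coefficients.

Under $x\to-x$ the quantities $\theta$, $v$ and $\mathcal J$ are even, while $\omega$ is odd. So this cubic form contains only terms $\omega\theta\theta$ and $\omega\omega\omega$. Thus $F=H$.

\medskip
\noindent{\bf (c)}. \emph{The basic identity.}

Let $A=A[\rho]$, and let $H$ be given by \eqref{H} with arbitrary $\Xi^\gamma$ and $f$. Introduce the odd derivation $\iota=\partial/\partial v^0+u^k\,\partial/\partial v^k$. At $v^0=0$ the formulas of (a) become
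\begin{gather*}
\theta_{k,x}=-\iota H_{v^k},\qquad \omega_{\beta,x}=\phi_{\beta\gamma}\,\iota H_{\omega_\gamma},\\
\frac{\delta\hat P}{\delta\theta_k}=v^k_x+\iota H_{\theta_k},\qquad \frac{\delta\hat P}{\delta u^k}=-H_{v^k},
\end{gather*}
where the subscripts of $H$ denote left derivatives. It follows that
\begin{equation}\label{basic}
\mathcal J+DH=\iota M\,|_{v^0=0},\qquad M=\tfrac12\phi_{\beta\gamma}H_{\omega_\beta}H_{\omega_\gamma}-H_{v^k}H_{\theta_k}.
\end{equation}
Explicitly,
$$
M=\tfrac12\phi_{\beta\gamma}\Omega^\beta\Omega^\gamma+\tfrac12\omega_\alpha\omega_\beta\big(\{\Omega^\alpha,\Omega^\beta\}-f^{\alpha\beta\gamma}\phi_{\gamma\delta}\Omega^\delta\big)+M_4(\omega),
$$
with $M_4$ a quartic form in $\omega$ alone. If \eqref{main} holds, then $\iota M=0$, and $P$ is Hamiltonian by \eqref{basic}.

\medskip
\noindent{\bf (d)}. \emph{If $P$ is Hamiltonian, then $M=0$.}

By (b) and \eqref{basic}, $\iota M|_{v^0=0}=0$ for all ${\bf u}$. Since $M$ has constant coefficients, it does not depend on $v^0,\dots,v^n$.

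Now $2M$ is the bracket of $H$ with itself for the Poisson bracket on the Grassmann algebra \cite{KS} which pairs $\omega_\beta,\omega_\gamma$ to $\phi_{\beta\gamma}$ and $v^k,\theta_k$ to $-1$. By the graded Jacobi identity, the bracket of $H$ with $M$ vanishes:
$$
\phi_{\beta\gamma}H_{\omega_\beta}M_{\omega_\gamma}-H_{v^k}M_{\theta_k}=0 .
$$
The terms quadratic in $v$ give $M_{\omega_\gamma}=0$, because the $\sigma^\beta$ are linearly independent. The terms linear in $v$ then give $\sigma^\gamma(\partial_k,v)M_{\theta_k}=0$ for all $\gamma$. Applying $\iota$, we get $\psi^\gamma_kM_{\theta_k}=0$, so that $M_{\theta_k}=0$. Thus $M=0$, which implies \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
Conditions 1 and 2 are sufficient by Proposition \ref{single}, since the Jacobi identity is polynomial in $\lambda$.

For necessity, apply the proof of the proposition to each $\lambda$ with $\det\eta(\lambda)\neq0$. The forms $p^{ij}$ can be taken of degree $\leq1$ in $\lambda$. They are closed, so their potentials, and hence the $Z^\gamma$, can be chosen of degree $\leq 1$ too. This gives condition 1.

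Regard $\omega$ and $v$ as differential polynomials in ${\bf u},\theta$. Then $\omega$ is independent of $\lambda$, $v$ has degree $\leq1$, and $\mathcal J$ has degree $\le2$. Since $D$ is injective on cubic expressions, $H$ has degree $\leq 2$ as well. So do its terms containing $v$, and therefore so do $\Xi^\gamma$ and $f$. This gives condition 2.

Finally, let $\eta(\lambda)$ be diagonal, with distinct $\lambda_\gamma$. The part of $\{\Omega^\alpha,\Omega^\beta\}$ quadratic in $v$ involves only $\sigma$ and $\rho$, so it is polynomial in $\lambda$. By \eqref{main} and the independence of the $\sigma^\delta$, the polynomial $f^{\alpha\beta\gamma}$ vanishes at $\lambda_\gamma$. By skew-symmetry it also vanishes at $\lambda_\alpha$ and $\lambda_\beta$. A polynomial of degree $\le 2$ with three distinct roots is zero.
\end{proof}

\begin{remark}
We have $A[\rho]=0$ exactly when the matrix $X_\gamma(Z^\gamma)^t$ is constant and skew. This is the only freedom in the choice of $\rho$. Once $\rho$ is chosen, $\Xi$ and $f$ are determined by $\mathcal J=-DH$.
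\end{remark}

\section{Classification results}

In this section $\sigma^\gamma=\ell^\gamma\wedge m^\gamma$, so that $\hat\psi^\gamma=\ell^\gamma(U)\,m^\gamma-m^\gamma(U)\,\ell^\gamma$ and $\pi\hat\psi^\gamma=\psi^\gamma$. In particular, $\pi$ is surjective, and $\dim\ker\pi=n$. We prove the three parts of Theorem \ref{class} in turn.

\subsection{The operators $A_s$}

A linear map $z:\Pi\to V_0$ defines a symmetric form on $\Pi$,
\begin{equation}\label{sz}
s_z(y,y')=(\pi y)(zy')+(\pi y')(zy),
\end{equation}
which vanishes on $\ker\pi\times\ker\pi$. We have $s_z=0$ exactly when $z=r\pi$ for a skew map $r:V_0^*\to V_0$. So the forms $s_z$ fill a space of dimension $2n^2-n(n-1)/2$. This is the dimension of the space of all symmetric forms vanishing on $\ker\pi\times\ker\pi$. Hence every $s\in\mathcal S$ equals $s_z$ for some $z$.

Define $A_s$ by \eqref{A} with $Z^\gamma=z\hat\psi^\gamma$, that is, with
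\begin{equation}\label{rhoz}
\rho^\gamma v=\ell^\gamma(v)\,zm^\gamma-m^\gamma(v)\,z\ell^\gamma .
\end{equation}
By the remark above, $A_s$ does not depend on the choice of $z$. It is linear in $s$. Its leading coefficient takes the value $s(\hat\psi^\alpha,\hat\psi^\beta)$ on $\psi^\alpha,\psi^\beta$, as stated in Theorem \ref{class}.

For $y\in\Pi_\gamma$ put $\check y=y(v)-\theta(zy)$. Then $\Omega^\gamma=\check\ell^\gamma\check m^\gamma$ has the form \eqref{Omega}, with $\rho^\gamma$ given by \eqref{rhoz}. Clearly $\Omega^\gamma\Omega^\gamma=0$. Furthermore $\{\check y,\check y'\}=-s_z(y,y')$. Since $s$ is block diagonal, the $\Omega^\gamma$ commute.

By Proposition \ref{single}, the operator $\sum c_\gamma B_\gamma+A_s$ is Hamiltonian whenever all $c_\gamma\neq0$. By continuity this holds for all $c_\gamma$, which proves part 1.

\subsection{Free configurations}

Consider a compatible pair as in part 2, and fix a generic $\lambda$. Let $\rho^{\gamma j}\in V^*$ be the components of $\rho^\gamma(\lambda)$. The terms cubic in $v$ in the first equation \eqref{simple} give
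$$
\sum_\gamma\frac{\sigma^\gamma\wedge\rho^{\gamma j}}{c_\gamma(\lambda_\gamma-\lambda)}=0 .
$$
As the configuration is free, $\rho^{\gamma j}\in\Pi_\gamma$. Thus $\rho^\gamma$ has the form \eqref{rhoz} for some linear map $z:\Pi\to V_0$.

Next, $\Pi_\alpha\cap\Pi_\beta=0$ in $V^*$ for $\alpha\ne\beta$. Otherwise we could take $m^\alpha=m^\beta$, and $\sigma^\alpha\wedge\ell^\beta+\sigma^\beta\wedge\ell^\alpha=0$ would be a forbidden relation.

The part of $\{\Omega^\alpha,\Omega^\beta\}$ quadratic in $v$ does not involve $\Xi$. Up to sign, it is the two-form
\begin{multline*}
s_z(\ell^\alpha,\ell^\beta)\,m^\alpha\wedge m^\beta-s_z(\ell^\alpha,m^\beta)\,m^\alpha\wedge\ell^\beta\\
-s_z(m^\alpha,\ell^\beta)\,\ell^\alpha\wedge m^\beta+s_z(m^\alpha,m^\beta)\,\ell^\alpha\wedge\ell^\beta .
\end{multline*}
It vanishes by \eqref{simple}, and the four covectors in it are independent. Hence $s_z$ is block diagonal, so that $s_z\in\mathcal S$ and $\tilde A-\lambda A=A_{s_z}$. This holds for generic $\lambda$, and the operators $A_s$ form a linear space. Therefore $A$ and $\tilde A$ belong to it, which proves part 2.

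\subsection{Examples and generic configurations}\label{examples}

Below, the indices $1,\dots,n$ are taken modulo $n$; the covector $u^0$ is not involved in this convention. We write elements of $\Pi$ as $\sum(y_\gamma\ell^\gamma+y'_\gamma m^\gamma)$.

\begin{example}
Let $n\geq3$, and put $\ell^\gamma=u^\gamma+u^0$, $m^\gamma=u^{\gamma+1}$. Then
$$
\psi^\gamma=(u^\gamma+1)\,du^{\gamma+1}-u^{\gamma+1}du^\gamma,\qquad
\det\psi=\pm\Big(\prod(u^\gamma+1)-\prod u^\gamma\Big).
$$
The first two lines do not meet, so the configuration is not concurrent. The kernel of $\pi$ is given by $y_\gamma+y'_{\gamma-1}=0$. Thus $\mathcal S$ consists of the forms $s=\sum a_\gamma\big(y_\gamma^2-(y'_{\gamma-1})^2\big)$ with arbitrary constants $a_\gamma$. The operator $A_s$ is given by \eqref{A} with
$$
Z^\gamma=-\tfrac12a_\gamma u^{\gamma+1}\partial_\gamma-\tfrac12a_{\gamma+1}(u^\gamma+1)\,\partial_{\gamma+1},
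$$
and its leading coefficient is
$$
\sum_\gamma\big(a_\gamma(u^{\gamma+1})^2-a_{\gamma+1}(u^\gamma+1)^2\big)\,X_\gamma\otimes X_\gamma .
$$
Together with $B_1,\dots,B_n$, these operators span a $2n$-dimensional space of compatible Hamiltonian operators.

The functions $r_\gamma=(u^\gamma+1)/u^{\gamma+1}$ are local coordinates. The first-order pencil $A_{\tilde s}-\lambda A_s$ has the eigenvalues
$$
\frac{\tilde a_\gamma-\tilde a_{\gamma+1}r_\gamma^2}{a_\gamma-a_{\gamma+1}r_\gamma^2},
$$
which are distinct and non-constant for generic $a,\tilde a$. Hence $A_s$ and $A_{\tilde s}+\sum c_\gamma B_\gamma$, with all $c_\gamma\ne0$, form a semisimple bi-Hamiltonian structure of KdV type in the sense of \cite{LSV}. No point or projective reciprocal transformation makes its third-order part constant.
\end{example}

We now prove part 3. Freeness is the injectivity of the map $\bigoplus V^*/\Pi_\gamma\to\Lambda^3V^*$, so it is a Zariski open condition. The variety of $n$-tuples of lines is irreducible. It therefore suffices to check that the above example is free for $n\geq5$.

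Let $\sum\sigma^\gamma\wedge\xi_\gamma=0$. Modulo $\Pi_\gamma$, we may assume that $\xi_\gamma$ does not contain $u^\gamma$ or $u^{\gamma+1}$. Among the terms without $u^0$, only the monomials $u^{\gamma-1}\wedge u^\gamma\wedge u^{\gamma+1}$ occur twice. Hence
$$
\xi_\gamma=t_\gamma u^0+q_\gamma u^{\gamma-1}-q_{\gamma+1}u^{\gamma+2}
$$
for some constants $t_\gamma,q_\gamma$. For $n\geq5$ the coefficient of $u^0\wedge u^{\gamma+1}\wedge u^{\gamma-1}$ in the relation is $q_\gamma$. So all $q_\gamma$ vanish, and then so do all $t_\gamma$.

The condition $\mathcal S=0$ is also open, on the set of tuples for which $\pi$ is surjective. To see that it can be satisfied, take $\ell^\gamma=u^{\gamma-1}+u^{\gamma-3}$ and $m^\gamma=-u^\gamma$. Then $\ker\pi$ is given by $y'_\gamma=y_{\gamma+1}+y_{\gamma+3}$. Suppose that
$$
\sum\big(a_\gamma y_\gamma^2+b_\gamma y_\gamma y'_\gamma+d_\gamma (y'_\gamma)^2\big)
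$$
vanishes on this subspace. For $n\geq5$ the monomials $y_\gamma y_{\gamma+1}$ give $b_\gamma=0$. The monomials $y_{\gamma+1}y_{\gamma+3}$ then give $d_\gamma=0$, and finally $a_\gamma=0$. This completes the proof of Theorem \ref{class}. \qed

\section{Concluding remarks}

We have described algebraically all compatible sums of third- and first-order operators whose third-order parts form a tame pair, with no Darboux assumption. The following cases are not settled here.

\begin{enumerate}
\item For configurations that are not free, Theorem \ref{alg} gives the complete equations, but we have not listed their solutions. The Darboux configuration is of this kind, and its generic solutions are classified in \cite{BKM}. It would be interesting to extend that classification to partially concurrent configurations.

\item For pairs that are not tame, the obstruction tensors $T$ and $S$ need not vanish, and \eqref{wild} shows that functional parameters appear. Normal forms for a single Jordan block, similar to those of \cite{FLS}, are a natural next question.

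\item Our results cover pencils with degenerate members, such as the operators $B_\gamma$. They do not cover pencils in which every third-order part is degenerate, since Theorem \ref{known} does not apply to them.
\end{enumerate}

\end{document}
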